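\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Space}{\mathrm{X}}
\newcommand{\dist}{\varrho}
\newcommand{\opint}[1]{\left]#1\right[}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Grushin multipliers via complex frequencies]{A short proof of the sharp multiplier theorem for Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\ Martini and D.\ M\"uller proved that the Grushin operator
\[
L=-\Delta_{x'}-|x'|^2\Delta_{x''}
\]
on $\R^{d_1}_{x'}\times\R^{d_2}_{x''}$ satisfies a spectral multiplier theorem under an $L^2$ Sobolev condition of any order greater than $(d_1+d_2)/2$, together with the corresponding result for Bochner--Riesz means. We give a short proof of both theorems, which is the same in all dimensions. The two kernel estimates on which it rests are read off from Mehler's formula, by letting the frequency of the harmonic oscillator take complex values. No recurrence relations or pointwise bounds for Hermite functions are needed.
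\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d_1,d_2\geq1$, put $d=d_1+d_2$, and write the points of $\Space=\R^{d_1}\times\R^{d_2}$ as $x=(x',x'')$. The Grushin operator
\[
L=-\Delta_{x'}-|x'|^2\Delta_{x''},
\]
initially defined on $C_c^\infty(\Space)$, has a nonnegative self-adjoint closure on $L^2(\Space)$. The spectral theorem therefore assigns an operator $F(L)$ to each Borel function $F:\R\to\C$.

We are concerned with the amount of smoothness of $F$ that makes $F(L)$ bounded on $L^p(\Space)$. Smoothness is measured in the $L^2$ Sobolev spaces $W_2^s(\R)$, through the quantity
\[
\|F\|_{MW_2^s}=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{W_2^s}.
\]
Up to equivalence, this does not depend on the nonzero cutoff $\eta\in C_c^\infty(\opint{0,\infty})$. We take $\eta$ supported in $[1/2,2]$, with $\sum_{j\in\Z}\eta(2^{-j}\lambda)=1$ for $\lambda>0$. This note contains a new proof of the following two theorems of Martini and M\"uller \cite{MM}.

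\begin{thm}\label{thm:mh}
Let $s>d/2$ and $1<p<\infty$. Whenever $\|F\|_{MW_2^s}$ is finite, $F(L)$ has weak type $(1,1)$ and strong type $(p,p)$, with
\[
\|F(L)\|_{L^1\to L^{1,\infty}}\leq C_s\|F\|_{MW_2^s},\qquad
\|F(L)\|_{L^p\to L^p}\leq C_{p,s}\|F\|_{MW_2^s}.
\]
\end{thm}

\begin{thm}\label{thm:br}
If $\kappa>(d-1)/2$ and $1\leq p\leq\infty$, then
\[
\sup_{t\geq0}\|(1-tL)_+^\kappa\|_{L^p\to L^p}<\infty.
\]
\end{thm}

Neither threshold can be lowered. This was shown by Martini and Sikora \cite{MS}, who also proved both theorems for $d_1\geq d_2$.

The appearance of the topological dimension in subelliptic multiplier theorems goes back to the work of Hebisch \cite{He} and of M\"uller and Stein \cite{MSt} on Heisenberg groups. Later developments include $p$-specific theorems for $L$ \cite{Ni}, Grushin operators with more general coefficients \cite{DM1,DM2}, and a recent preprint on the Engel group \cite{HY}. Like \cite{MS,MM}, these later papers depend on a detailed spectral analysis of Schr\"odinger operators.

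\section{Structure of the argument}

We write $\dist$ for the control distance of $L$, $B(y,r)$ for its open balls, $|E|$ for the Lebesgue measure of a set $E$, and $\Kern_T$ for the integral kernel of an operator $T$. Constants $C$ depend only on $d_1,d_2$, on fixed cutoffs, and on their subscripts. As in \cite{MS,MM}, the two theorems come from a weighted $L^1$ bound, which is a rescaled form of \cite[Proposition 3]{MM}.

\begin{prp}\label{prp:l1}
Let $\alpha\geq0$ and $\beta>\alpha+d/2$. If $F\in W_2^\beta(\R)$ is supported in $[1/2,2]$, then, for every $t>0$,
\[
\esssup_{y\in\Space}\|(1+t^{-1/2}\dist(\cdot,y))^\alpha\,\Kern_{F(tL)}(\cdot,y)\|_1
\leq C_{\alpha,\beta}\|F\|_{W_2^\beta}.
\]
\end{prp}

To prove it, we split $\Kern_{F(L)}$ in two, according to whether the frequency $\xi$ dual to $x''$ is above or below a level $a$. For the high frequencies, Cauchy's inequalities give rapid decay in $a|x''-y''|$ (Section~\ref{s:high}). For the low frequencies, a rotation of the path of integration gives the $L^2$ bound $Ca^{d_2/2}\|F\|_2$ (Section~\ref{s:low}). The part of $B(y,R)$ where $|x''-y''|\sim S$ has measure at most $CR^{d_1}S^{d_2}$, and there we choose $a=R/S$. The Cauchy--Schwarz inequality then produces the factor $R^{d/2}$, whatever the value of $S$ (Section~\ref{s:proof}).

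The idea of gaining decay in $x''-y''$ after a truncation in frequency is due to Martini and M\"uller, and Corollaries~\ref{cor:high} and~\ref{cor:low} below take the place of their Lemma~11. They prove that lemma by differentiating Hermite expansions term by term. This requires a calculus of difference operators, a comparison of differences with derivatives, and a summation of pointwise bounds for Hermite functions, with a separate analysis near the turning points when $d_1=1$. None of these steps is needed here. On the other hand, we do not reprove their weighted Plancherel estimate \cite[Proposition 12]{MM}, which has no loss in the Sobolev exponent and is more than the theorems require.

Several other ingredients have precedents. Niedorf \cite{Ni} uses truncated estimates in place of weighted ones, and derives them from bounds for Hermite projections. Heat kernels at complex time are a standard tool for multipliers \cite{Du,DOS}, and a Mehler formula at complex time is used in \cite{MM2}. Moving the path in integrals of Mehler type is classical in heat kernel asymptotics \cite{Ga}, and our rotation of the frequency is akin to the complex scaling of \cite{AC}. The final summation is a version of the interpolation argument of Mauceri and Meda \cite{MaMe}.

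Apart from Mehler's formula, we quote only the following background, on which \cite{MS,MM} rely as well. Under the dilations $(x',x'')\mapsto(rx',r^2x'')$, the operator $L$ and the distance $\dist$ are homogeneous of degrees $2$ and $1$. By \cite[Proposition 5.1 and Corollary 6.6]{RS},
\begin{gather*}
\dist(x,y)\sim|x'-y'|+\min\Bigl\{|x''-y''|^{1/2},\frac{|x''-y''|}{|x'|+|y'|}\Bigr\},\\
|B(y,r)|\sim r^d(r+|y'|)^{d_2},\qquad
|\Kern_{e^{-tL}}(x,y)|\leq C\,|B(y,t^{1/2})|^{-1}e^{-\dist(x,y)^2/(Ct)}.
\end{gather*}
Thus $\Space$ is doubling, with homogeneous dimension $Q=d_1+2d_2$, and, for $R\geq1$,
\begin{equation}\label{eq:box}
|x'-y'|\leq CR\quad\text{and}\quad|x''-y''|\leq CR^2(1+|y'|)\qquad\text{if }x\in B(y,R).
\end{equation}

We need three consequences of the Gaussian bound, which hold on any doubling space. Set $I=\opint{1/4,4}$. For $F\in C_c^\infty(I)$, $N\in\N$ and almost every $y$,
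\begin{align}
\|\Kern_{F(L)}(\cdot,y)\|_2&\leq C\,|B(y,1)|^{-1/2}\|F\|_\infty,\label{eq:gen2}\\
\|(1+\dist(\cdot,y))^N\,\Kern_{F(L)}(\cdot,y)\|_1&\leq C_N\|F\|_{W_2^{N+Q}}.\label{eq:gen1}
\end{align}
The first is \cite[Lemma 2.2]{DOS}. The second follows by Sobolev embedding from \cite[Lemmas 4.3 and 4.4]{DOS}, which give it with the $L^\infty$ Sobolev norm of any order greater than $N+Q/2$ (see also \cite[Proposition 11]{MS}). The third is the criterion of Duong and McIntosh \cite[Theorem 1]{DMc}: if an integral operator $T$ satisfies
\begin{equation}\label{eq:dmc}
\|T\|_{L^2\to L^2}+\sup_{r>0}\,\esssup_{y\in\Space}\int_{\Space\setminus B(y,r)}|\Kern_{T(1-e^{-r^2L})}(x,y)|\,dx\leq A,
\end{equation}
then $\|T\|_{L^1\to L^{1,\infty}}\leq CA$.

\section{Mehler's formula and high frequencies}\label{s:high}

The Fourier transform in $x''$ turns $L$ into the family of operators $H_{|\xi|}$, $\xi\in\R^{d_2}$, where
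\[
H_\omega=-\Delta_u+\omega^2|u|^2\qquad\text{on }L^2(\R^{d_1}).
\]
Let $(\phi_n)_n$ be the real orthonormal basis of Hermite functions on $\R^{d_1}$, and let $\lambda_n\geq1$ be the corresponding eigenvalues of $H_1$. For $\omega>0$, the functions $\phi_{n,\omega}(u)=\omega^{d_1/4}\phi_n(\omega^{1/2}u)$ form an orthonormal basis of eigenfunctions of $H_\omega$, with eigenvalues $\omega\lambda_n$. In particular $F(L)$ depends only on the restriction of $F$ to $\opint{0,\infty}$, up to sets of Lebesgue measure zero. For $F\in C_c^\infty(I)$, the kernel of $F(H_\omega)$ is the finite sum
\begin{equation}\label{eq:kF}
k_F(u,v;\omega)=\sum_nF(\omega\lambda_n)\,\phi_{n,\omega}(u)\,\phi_{n,\omega}(v).
\end{equation}
For $F(\lambda)=e^{-z\lambda}$ with $\Re z>0$, the same series converges absolutely. By Mehler's formula \cite[\S1.1]{Th}, its sum is
\begin{equation}\label{eq:mehler}
\begin{split}
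m_z(u,v;\omega)={}&\Bigl(\frac{\omega}{2\pi\sinh2z\omega}\Bigr)^{d_1/2}\\
&\times\exp\Bigl(-\frac{|u+v|^2}{4}\,\omega\tanh z\omega-\frac{|u-v|^2}{4}\,\omega\coth z\omega\Bigr).
\end{split}
\end{equation}
The first factor stands for $(\omega/\pi)^{d_1/2}e^{-d_1z\omega}(1-e^{-4z\omega})^{-d_1/2}$, with principal branches. Hence \eqref{eq:mehler} defines a holomorphic function of $\omega$ in the region where $\Re\omega>0$ and $\Re(z\omega)>0$. We control it by means of an elementary lemma.

\begin{lem}\label{lem:tanh}
If $\Re\zeta>0$, then
\[
|\sinh\zeta|\geq\Re\zeta,\qquad|\arg\coth\zeta|=|\arg\tanh\zeta|\leq|\arg\zeta|.
\]
If $\arg\zeta=\pi/4$, then also $\arg\tanh\zeta\geq-\pi/8$.
\end{lem}

\begin{proof}
The triangle inequality gives $|\sinh\zeta|\geq\sinh\Re\zeta\geq\Re\zeta$. Writing $2\zeta=p+iq$, we have
\[
\tanh\zeta=\frac{\sinh p+i\sin q}{\cosh p+\cos q},\qquad\text{so}\qquad
\arg\tanh\zeta=\arctan\frac{\sin q}{\sinh p}.
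\]
The last quotient has modulus at most $|q|/p$. When $q=p$ it can be negative only if $p>\pi$, and then it is larger than $-1/\pi>-\pi/8$.
\end{proof}

\begin{prp}\label{prp:symbol}
For $F\in C_c^\infty(I)$, $N\in\N$, $\omega>0$ and $u,v\in\R^{d_1}$,
\[
|\partial_\omega^Nk_F(u,v;\omega)|\leq C_N\,\omega^{-N}\|F\|_{W_2^{N+1}}.
\]
\end{prp}

\begin{proof}
Let $\Re z=1$ and write $|\arg z|=\pi/2-\delta$, so that $\sin\delta=1/|z|$ and $\sin(\delta/2)\geq1/(2|z|)$. Let $\omega\neq0$ lie in the sector $|\arg\omega|\leq\delta/2$. Then
\[
|\arg(z\omega)|\leq\pi/2-\delta/2,\qquad\Re(z\omega)\geq|z\omega|\sin(\delta/2)\geq|\omega|/2.
\]
By Lemma~\ref{lem:tanh}, both $\omega\tanh z\omega$ and $\omega\coth z\omega$ have nonnegative real part, and $|\sinh2z\omega|\geq|\omega|$. So $|m_z(u,v;\omega)|\leq1$ throughout the sector. For real $\omega>0$, the sector contains the disc with centre $\omega$ and radius $\omega/(2|z|)$, and Cauchy's inequalities give
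\begin{equation}\label{eq:cauchy}
|\partial_\omega^Nm_z(u,v;\omega)|\leq N!\,(2|z|/\omega)^N.
\end{equation}

Now let $g$ be the inverse Fourier transform of $\lambda\mapsto e^\lambda F(\lambda)$. Then $F(\lambda)=\int_\R g(t)\,e^{-(1+it)\lambda}\,dt$, and substitution in \eqref{eq:kF} yields
\[
k_F(u,v;\omega)=\int_\R g(t)\,m_{1+it}(u,v;\omega)\,dt.
\]
We differentiate under the integral sign and apply \eqref{eq:cauchy}. The claim follows, since $\int_\R|g(t)|\,|1+it|^N\,dt\leq C_N\|F\|_{W_2^{N+1}}$ by the Cauchy--Schwarz inequality.
\end{proof}

For $F\in C_c^\infty(I)$, the function $k_F$ is therefore bounded, and it vanishes when $\omega\geq4$. Inverting the Fourier transform in $x''$, we find
\[
\Kern_{F(L)}(x,y)=(2\pi)^{-d_2}\int_{\R^{d_2}}k_F(x',y';|\xi|)\,e^{i\langle\xi,x''-y''\rangle}\,d\xi.
\]
Fix a smooth function $\chi:\R^{d_2}\to[0,1]$ which equals $1$ for $|\xi|\leq1/2$ and $0$ for $|\xi|\geq1$. Given $a>0$, we write
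\[
\Kern_{F(L)}=K^{\mathrm{low}}_{F,a}+K^{\mathrm{high}}_{F,a},
\]
where the two terms are obtained by inserting in the integral the factors $\chi(\xi/a)$ and $1-\chi(\xi/a)$, respectively.

\begin{cor}\label{cor:high}
For $F\in C_c^\infty(I)$, $a>0$, $x''\neq y''$ and every integer $N>d_2$,
\[
|K^{\mathrm{high}}_{F,a}(x,y)|\leq C_N\,a^{d_2}\,(a|x''-y''|)^{-N}\,\|F\|_{W_2^{N+1}}.
\]
\end{cor}

\begin{proof}
The function $\xi\mapsto(1-\chi(\xi/a))\,k_F(x',y';|\xi|)$ is smooth and compactly supported in $\{|\xi|\geq a/2\}$. By Proposition~\ref{prp:symbol} and the chain and product rules, its derivatives of order $N$ are bounded by $C_N|\xi|^{-N}\|F\|_{W_2^{N+1}}$. Integrate by parts $N$ times in the direction of $x''-y''$, and use $\int_{|\xi|\geq a/2}|\xi|^{-N}\,d\xi=C_Na^{d_2-N}$.
\end{proof}

\section{Laplace inversion and low frequencies}\label{s:low}

On the diagonal $u=v$ the hyperbolic cotangent disappears from \eqref{eq:mehler}. As a result, an average of $m_z(v,v;\omega)$ over $\omega$ can be continued in $z$ beyond the right half-plane, with bounds independent of $v$. This gives a Plancherel estimate.

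\begin{prp}\label{prp:plancherel}
For $F\in C_c^\infty(I)$, $a>0$ and $v\in\R^{d_1}$,
\begin{equation}\label{eq:plancherel}
\int_0^\infty\|k_F(\cdot,v;\omega)\|_2^2\,e^{-\omega/a}\,d\omega\leq Ca\,\|F\|_2^2.
\end{equation}
\end{prp}

\begin{proof}
By \eqref{eq:kF} and orthonormality, the left-hand side equals $\int|F|^2\,d\mu$, where $\mu$ is the positive measure on $\opint{0,\infty}$ given by
\[
\int G\,d\mu=\int_0^\infty\sum_nG(\omega\lambda_n)\,\phi_{n,\omega}(v)^2\,e^{-\omega/a}\,d\omega\qquad(G\geq0).
\]
It suffices to show that $\mu$ has a density bounded by $Ca\lambda^{d_1/2-1}$.

For $z>0$, let $\Phi(z)=\int e^{-z\lambda}\,d\mu(\lambda)$. Formula \eqref{eq:mehler} and the substitution $\zeta=z\omega$ give
\[
\Phi(z)=z^{-1-d_1/2}\int_0^\infty\Bigl(\frac{\zeta}{2\pi\sinh2\zeta}\Bigr)^{d_1/2}
\exp\Bigl(-\frac{\zeta}{az}-|v|^2\,\frac{\zeta\tanh\zeta}{z}\Bigr)\,d\zeta.
\]
The integrand is holomorphic for $\Re\zeta>0$. In the sector $|\arg\zeta|\leq\pi/4$, Lemma~\ref{lem:tanh} shows that $|\zeta/\sinh2\zeta|\leq1$ and $\Re(\zeta\tanh\zeta)\geq0$, so the integrand has modulus at most $e^{-\Re\zeta/(az)}$. We may therefore rotate the path of integration to the ray $\arg\zeta=\pi/4$.

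On this ray $\pi/8\leq\arg(\zeta\tanh\zeta)\leq\pi/2$, again by Lemma~\ref{lem:tanh}. Thus, for every complex $z\neq0$ with $0\leq\arg z\leq5\pi/8$,
\[
\Re\frac{\zeta\tanh\zeta}{z}\geq0,\qquad\Re\frac{\zeta}{z}\geq\frac{|\zeta|}{|z|}\cos\frac{3\pi}{8}.
\]
The rotated integral is consequently continuous in this sector, holomorphic in its interior, and bounded by $Ca|z|$. As $\Phi$ is real on $\opint{0,\infty}$, Schwarz reflection extends it to a holomorphic function with
\begin{equation}\label{eq:Phi}
|\Phi(z)|\leq Ca\,|z|^{-d_1/2}\qquad\text{for }|\arg z|<5\pi/8.
\end{equation}

We conclude by the usual inversion of the Laplace transform in a sector (cf.\ \cite[\S2.6]{ABHN}). Let $\Gamma_r$ be the boundary of $\{z:|z|>r,\ |\arg z|<9\pi/16\}$, run from the lower half-plane to the upper one, and put
\[
\sigma(\lambda)=\frac1{2\pi i}\int_{\Gamma_r}e^{\lambda z}\,\Phi(z)\,dz\qquad(\lambda>0).
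\]
By Cauchy's theorem this does not depend on $r>0$. Taking $r=1/\lambda$, we obtain from \eqref{eq:Phi} that $|\sigma(\lambda)|\leq Ca\lambda^{d_1/2-1}$. For $t>r>0$, Fubini's theorem and Cauchy's formula, both justified by \eqref{eq:Phi}, give
\[
\int_0^\infty e^{-t\lambda}\sigma(\lambda)\,d\lambda=\frac1{2\pi i}\int_{\Gamma_r}\frac{\Phi(z)}{t-z}\,dz=\Phi(t).
\]
Since the Laplace transform is injective, $d\mu=\sigma(\lambda)\,d\lambda$.
\end{proof}

\begin{cor}\label{cor:low}
For $F\in C_c^\infty(I)$, $a>0$ and $y\in\Space$,
\[
\|K^{\mathrm{low}}_{F,a}(\cdot,y)\|_2\leq Ca^{d_2/2}\|F\|_2.
\]
\end{cor}

\begin{proof}
Plancherel's theorem in $x''$ and polar coordinates give
\[
\|K^{\mathrm{low}}_{F,a}(\cdot,y)\|_2^2\leq C\int_0^a\|k_F(\cdot,y';\omega)\|_2^2\,\omega^{d_2-1}\,d\omega.
\]
On $[0,a]$ we have $\omega^{d_2-1}\leq a^{d_2-1}e^{1-\omega/a}$, so \eqref{eq:plancherel} applies.
\end{proof}

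\section{Proof of the multiplier theorems}\label{s:proof}

The two corollaries combine into an $L^1$ estimate with a free parameter $R$.

\begin{lem}\label{lem:R}
Let $\alpha\geq0$, and let $N>\max\{\alpha,d_2\}$ be an integer. For $F\in C_c^\infty(I)$ and $R\geq1$,
\begin{multline*}
\esssup_{y\in\Space}\|(1+\dist(\cdot,y))^\alpha\,\Kern_{F(L)}(\cdot,y)\|_1\\
\leq C_{\alpha,N}\,R^\alpha\log(2R)\Bigl(R^{d/2}\|F\|_2+R^{d_1/2}\|F\|_\infty+R^{d-N}\|F\|_{W_2^{N+Q}}\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
By \eqref{eq:gen1}, the complement of $B(y,R)$ contributes at most $C_NR^{\alpha-N}\|F\|_{W_2^{N+Q}}$. On $B(y,R)$ the weight is at most $(2R)^\alpha$, so it remains to integrate $|\Kern_{F(L)}(\cdot,y)|$ over this ball. By \eqref{eq:box}, the ball is the union of the set
\[
E=\{x\in B(y,R):|x''-y''|<1+|y'|\}
\]
and of at most $C\log(2R)$ sets
\[
E_S=\{x\in B(y,R):S\leq|x''-y''|<2S\},\qquad S=2^k(1+|y'|),\quad k\in\N.
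\]

By \eqref{eq:box} again, $|E|\leq CR^{d_1}(1+|y'|)^{d_2}\leq CR^{d_1}|B(y,1)|$. Hence \eqref{eq:gen2} and the Cauchy--Schwarz inequality give
\[
\int_E|\Kern_{F(L)}(x,y)|\,dx\leq CR^{d_1/2}\|F\|_\infty.
\]
On $E_S$ we split the kernel at the level $a=R/S$. Then $a^{d_2}|E_S|\leq CR^d$, and $a|x''-y''|\geq R$ for $x\in E_S$. By Corollaries~\ref{cor:low} and~\ref{cor:high},
\begin{align*}
\int_{E_S}|\Kern_{F(L)}(x,y)|\,dx
&\leq|E_S|^{1/2}\,\|K^{\mathrm{low}}_{F,a}(\cdot,y)\|_2+|E_S|\sup_{x\in E_S}|K^{\mathrm{high}}_{F,a}(x,y)|\\
&\leq CR^{d/2}\|F\|_2+C_NR^{d-N}\|F\|_{W_2^{N+1}}.
\end{align*}
Adding these contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:l1}]
By homogeneity we may take $t=1$, and we normalize $\|F\|_{W_2^\beta}=1$. Fix $\psi\in C_c^\infty(I)$ equal to $1$ on $[1/2,2]$. For $j\geq0$, let $F_j$ be the product of $\psi$ with the inverse Fourier transform of $\hat F\,\mathbf 1_{\{\tau\,:\,2^j\leq1+|\tau|<2^{j+1}\}}$. Then $F_j\in C_c^\infty(I)$ and
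\[
\|F_j\|_{W_2^k}\leq C_{k,\beta}\,2^{j(k-\beta)}\quad(k=0,1,2,\dots),\qquad
\|F_j\|_\infty\leq C_\beta\,2^{j(1/2-\beta)}.
\]
Since $\beta>1/2$, the series $\sum_jF_j$ converges uniformly to $F$.

Choose $\varepsilon>0$ with $(1+\varepsilon)(\alpha+d/2)<\beta$, and then an integer $N>\max\{\alpha,d_2\}$ with $\varepsilon N\geq(1+\varepsilon)d+Q$. Apply Lemma~\ref{lem:R} to $F_j$ with $R=2^{j(1+\varepsilon)}$. We have $R^{d_1/2}2^{j/2}\leq R^{d/2}$ because $d_2\geq1$, and $R^{d-N}2^{j(N+Q)}\leq1$ by the choice of $N$. So each of the three terms in parentheses is at most $C_{\alpha,\beta}R^{d/2}2^{-j\beta}$, and
\[
\esssup_{y\in\Space}\|(1+\dist(\cdot,y))^\alpha\,\Kern_{F_j(L)}(\cdot,y)\|_1
\leq C_{\alpha,\beta}\,(1+j)\,2^{j((1+\varepsilon)(\alpha+d/2)-\beta)}.
\]
The right-hand side is summable in $j$, which proves the proposition.
\end{proof}

The theorems now follow by the standard arguments of \cite{DOS,MS}, which we include for completeness.

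\begin{proof}[Proof of Theorem~\ref{thm:mh}]
Assume that $\|F\|_{MW_2^s}=1$. Set $G_j=\eta\,F(2^j\cdot)$ and $T_J=\sum_{|j|\leq J}G_j(2^{-j}L)$. By Sobolev embedding and the spectral theorem, the operators $T_J$ are uniformly bounded on $L^2(\Space)$ and converge strongly to $F(L)$.

Fix $\alpha$ with $0<\alpha<s-d/2$. For $r>0$, the function $\lambda\mapsto G_j(\lambda)(1-e^{-2^jr^2\lambda})$ is supported in $[1/2,2]$ and has $W_2^s$ norm at most $C_s\min\{1,2^jr^2\}$. Applying Proposition~\ref{prp:l1} to it with $t=2^{-j}$, and summing over $j$, we get
\[
\esssup_{y\in\Space}\int_{\Space\setminus B(y,r)}|\Kern_{T_J(1-e^{-r^2L})}(x,y)|\,dx
\leq C_s\sum_{j\in\Z}\frac{\min\{1,2^jr^2\}}{(1+2^{j/2}r)^\alpha}\leq C_s.
\]
Thus $T_J$ satisfies \eqref{eq:dmc} uniformly in $J$. The resulting weak type $(1,1)$ bound passes to the strong limit $F(L)$. The Marcinkiewicz theorem gives the $L^p$ bound for $1<p\leq2$, and duality gives it for $p>2$, since $F(L)^*=\overline F(L)$.
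\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
Choose $\beta$ with $d/2<\beta<\kappa+1/2$, and let $F(\lambda)=(1-\lambda)_+^\kappa-e^{-\lambda}$. This function belongs locally to $W_2^\beta$, is smooth near $0$ with $F(0)=0$, and equals $-e^{-\lambda}$ for $\lambda\geq1$. Hence $G_j=\eta\,F(2^j\cdot)$ satisfies $\|G_j\|_{W_2^\beta}\leq C_\kappa2^{-|j|}$ for all $j\in\Z$. By Proposition~\ref{prp:l1} with $\alpha=0$, the operators $F(tL)=\sum_jG_j(2^{-j}tL)$ are bounded on $L^1(\Space)$ uniformly in $t>0$. So are the operators $e^{-tL}$, by the Gaussian bound. The case $t=0$ being trivial, this settles $p=1$. The remaining values of $p$ follow by duality and interpolation.
\end{proof}

\end{document}
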